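\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cyc}{\sigma_{x,y,z}}

\title[Vaisman surfaces and the first Bianchi identity]{A short proof of the characterization of Vaisman surfaces by the first Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bismut connection, first Bianchi identity, Vaisman metric, pluriclosed flow}
\subjclass[2020]{53C55; 53C05; 53E30}

\begin{document}

\begin{abstract}
Fino and Tardini proved that a Hermitian metric on a complex surface is Vaisman exactly when it is SKT and its Bismut connection satisfies the first Bianchi identity. We derive this from the definitions by one application of Cartan's formula, with no curvature identities for connections with torsion and no terms quadratic in the torsion. We also give a direct proof of their theorem that the pluriclosed flow of a compact Vaisman surface of constant scalar curvature remains Vaisman.
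\end{abstract}

\maketitle

\section{Introduction}

Every Hermitian manifold $(X,J,g)$ carries exactly one connection $\nabla^B$ which preserves $g$ and $J$ and whose torsion is a $3$-form $H$ \cite{bismut}. It is known as the Bismut connection, and $g$ is said to be \emph{SKT}, or \emph{pluriclosed}, when $dH=0$. Because of the torsion, the curvature of $\nabla^B$ usually violates the first Bianchi identity. The metrics for which it has all the symmetries of a K\"ahler curvature tensor, called \emph{Bismut K\"ahler-like}, were studied in \cite{aouv,fino-tardini,zhao-zheng}.

In complex dimension $2$, Fino and Tardini \cite[Theorem A]{fino-tardini} identified them with the Vaisman metrics, that is, the metrics with parallel Lee form. Their theorem is the equivalence of (i) and (ii) below. That the SKT hypothesis can be dropped is also known, by a result of Zhao and Zheng \cite[Theorem 2]{zhao-zheng}.

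\begin{theoremA}
For a Hermitian metric $g$ on a complex surface $X$, not necessarily compact, the following are equivalent:
\begin{enumerate}
\item[(i)] $g$ is Vaisman;
\item[(ii)] $g$ is SKT and $\nabla^B$ satisfies the first Bianchi identity;
\item[(iii)] $\nabla^B$ satisfies the first Bianchi identity.
\end{enumerate}
\end{theoremA}

In \cite{zhao-zheng} the argument is a computation with the components of the Chern torsion. The proof in \cite{fino-tardini} combines three identities of Ivanov and Papadopoulos \cite{ivanov-papadopoulos}, which express $dH$, $\nabla^{LC}H$ and the cyclic sum of the curvature through $\nabla^BH$ and a $4$-form quadratic in $H$. The shortest earlier route that we know starts from the same identities and observes that this $4$-form vanishes in real dimension $4$; see Agricola and Ferreira \cite[Appendix A]{agricola-ferreira} and Ivanov and Stanchev \cite[Section 2]{ivanov-stanchev}. A related computation is Ferreira's decomposition of the curvature operator in dimension $4$ \cite{ferreira}.

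The proof given here needs neither these identities nor the $4$-form. If a vector field $u$ is $\nabla^B$-parallel at a point, then at that point the cyclic sum of the curvature, paired with $u$, is simply $d(\iota_uH)$. On a surface $-H$ is the contraction of the volume form with the Lee field $V$, so Cartan's formula turns $d(\iota_uH)$ into a Lie bracket and a divergence:
\begin{equation}\label{eq:main}
\cyc R^B(x,y,z,u)=\vol\big((\dv V)\,u-\nabla^{LC}_uV,\;x,\,y,\,z\big).
\end{equation}
All the implications of Theorem A can be read off from this formula. It is equivalent to the four-dimensional case of the identities just mentioned, so what we contribute is the derivation and not the statement.

The second main result of \cite{fino-tardini} concerns the pluriclosed flow of Streets and Tian \cite{streets-tian}.

\begin{theoremB}
Let $\omega_0$ be a Vaisman metric of constant scalar curvature on a compact complex surface. Then the solution of the pluriclosed flow with initial value $\omega_0$ is Vaisman at all times.
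\end{theoremB}

We keep the idea of \cite{fino-tardini} of rescaling the metric transversally to $V$ and $JV$. That paper goes on to use the Chern and Weyl connections and a criterion of A.~Moroianu, S.~Moroianu and Ornea for the Vaisman property. We replace these by Cartan's structure equations in an adapted frame, which give the Vaisman property and the Ricci form of the rescaled metrics together.

Section \ref{sec:prel} fixes the notation, and Theorems A and B are proved in Sections \ref{sec:bianchi} and \ref{sec:flow}.

\section{Preliminaries}\label{sec:prel}

Let $(X,J,g)$ be a connected Hermitian manifold, with fundamental form $\omega=g(J\cdot,\cdot)$ and Levi-Civita connection $\nabla^{LC}$. The Bismut connection is
\begin{equation}\label{eq:bismut}
\nabla^B_xy=\nabla^{LC}_xy+\tfrac12T(x,y),\qquad
g(T(x,y),z)=H(x,y,z):=d\omega(Jx,Jy,Jz),
\end{equation}
and $T$ is its torsion. We write
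$$
R^B(x,y)=[\nabla^B_x,\nabla^B_y]-\nabla^B_{[x,y]},\qquad R^B(x,y,z,u)=g(R^B(x,y)z,u),
$$
and $\cyc$ denotes the cyclic sum over $x,y,z$.

\begin{definition}
The connection $\nabla^B$ satisfies the \emph{first Bianchi identity} if $\cyc R^B(x,y)z=0$. It is \emph{K\"ahler-like} if, in addition, $R^B(Jx,Jy)=R^B(x,y)$.
\end{definition}

From now on $X$ is a complex surface, with volume form $\vol=\frac12\omega^2$. There is a unique $1$-form $\theta$, the \emph{Lee form}, with $d\omega=\theta\wedge\omega$. Its metric dual $V$ is the \emph{Lee field}. A parallel form is closed, so the usual definition of a Vaisman metric takes the following form. As in \cite{fino-tardini}, the K\"ahler case $\theta=0$ is allowed.

\begin{definition}
The metric $g$ is \emph{Vaisman} if $\nabla^{LC}V=0$.
\end{definition}

At a given point choose an orthonormal basis $e_1,\ e_2=Je_1,\ e_3,\ e_4=Je_3$ with $V=\lambda e_1$, and abbreviate $e^i\wedge e^j$ to $e^{ij}$, and so on. Then $\omega=e^{12}+e^{34}$ and $d\omega=\lambda e^{134}$, whence $H=-\lambda e^{234}$. This is the well-known formula
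\begin{equation}\label{eq:H}
H=-\iota_V\vol .
\end{equation}
Since $\iota_V\iota_V=0$ and $d\,\iota_V\vol=(\dv V)\vol$, it gives
\begin{equation}\label{eq:conseq}
T(V,\cdot)=0,\qquad dH=-(\dv V)\,\vol .
\end{equation}

\section{The Bismut K\"ahler-like condition on surfaces}\label{sec:bianchi}

\begin{prop}\label{prop:main}
Formula \eqref{eq:main} holds on every Hermitian surface.
\end{prop}

\begin{proof}
Fix $p\in X$ and $x,y,z,u\in T_pX$. Extend $x,y,z$ to commuting vector fields, and $u$ to a vector field with $\nabla^Bu=0$ at $p$. Then
$$
\cyc R^B(x,y)z=\cyc\nabla^B_x\big(\nabla^B_yz-\nabla^B_zy\big)=\cyc\nabla^B_x\big(T(y,z)\big).
$$
Taking the inner product with $u$, we find at $p$
\begin{equation}\label{eq:exact}
\cyc R^B(x,y,z,u)=\cyc\, x\big(H(u,y,z)\big)=d(\iota_uH)(x,y,z).
\end{equation}
By Cartan's formula, \eqref{eq:H} and \eqref{eq:conseq},
$$
d(\iota_uH)=\mathcal L_uH-\iota_udH=-\iota_{[u,V]}\vol-(\dv u)\,\iota_V\vol+(\dv V)\,\iota_u\vol .
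$$
At $p$ we have $\nabla^{LC}u=\frac12T(u,\cdot)$ by \eqref{eq:bismut}. This endomorphism is skew-symmetric and annihilates $V$. Hence $\dv u=0$ and $[u,V]=\nabla^{LC}_uV$ at $p$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{eq:main}, condition (iii) means that $\nabla^{LC}V=(\dv V)\,\mathrm{Id}$. The trace of this equation is $\dv V=4\dv V$, so (iii) is equivalent to $\nabla^{LC}V=0$, which is (i). Moreover $\dv V=0$ gives $dH=0$ by \eqref{eq:conseq}, so (iii) is also equivalent to (ii).
\end{proof}

The two remarks below recover related known statements and are not used elsewhere.

\begin{rem}
The tensor $R^B$ is skew-symmetric in each pair of arguments, so the first Bianchi identity makes it symmetric under the exchange of the two pairs. It is $J$-invariant in the second pair, and therefore also in the first. Thus the conditions of Theorem A hold exactly when $\nabla^B$ is K\"ahler-like.
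\end{rem}

\begin{rem}
Formula \eqref{eq:exact} is valid in any dimension. There the quadratic term reappears, as the $4$-form $Q(u,x,y,z)=\cyc\, g(T(u,x),T(y,z))$. Indeed, at $p$ we have $[u,x]=\nabla^B_ux-T(u,x)$, and so
$$
\mathcal L_uH=\nabla^B_uH+\iota_uQ=\nabla^{LC}_uH+\tfrac12\iota_uQ .
$$
By \eqref{eq:exact}, the first Bianchi identity says that $\mathcal L_uH=\iota_udH$ at $p$, that is, $\nabla^{LC}_uH=\iota_u(dH-\frac12Q)$. Skew-symmetrizing gives $dH=4\,dH-2Q$, and hence $\nabla^B_uH=-\frac12\iota_udH$, as in \cite{ivanov-stanchev}. In particular, under the first Bianchi identity, $g$ is SKT if and only if $\nabla^BH=0$. This is \cite[Corollary 3.3]{fino-tardini}.
\end{rem}

\section{The pluriclosed flow on Vaisman surfaces}\label{sec:flow}

The pluriclosed flow is the equation
$$
\frac{\partial}{\partial t}\omega(t)=-\big(\rho^B(\omega(t))\big)^{1,1},\qquad
\rho^B(x,y)=\frac12\sum_iR^B(x,y,Je_i,e_i),
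$$
where $\{e_i\}$ is an orthonormal basis. We quote two standard facts.
\begin{itemize}
\item On a compact manifold, the flow with a given SKT initial metric has a unique solution. If the initial metric is K\"ahler, this solution is the K\"ahler--Ricci flow \cite{streets-tian,streets-tian-2}.
\item The Riemannian scalar curvature $s$ satisfies \cite[Section 2]{friedrich-ivanov}
\begin{equation}\label{eq:scal}
s=\sum_{i,j}R^B(e_i,e_j,e_j,e_i)+\frac14\sum_{i,j,k}H(e_i,e_j,e_k)^2 .
\end{equation}
\end{itemize}

Let $\omega$ be Vaisman and not K\"ahler, so that $\lambda=|V|$ is a positive constant. Put
$$
e_1=V/\lambda,\qquad e_2=Je_1,\qquad \eta=\omega-e^{12},\qquad K=\frac s2+\frac{\lambda^2}4 .
$$
These objects are globally defined, and $\eta$ is of type $(1,1)$.

\begin{lemma}\label{lem:rescale}
For every constant $c>0$, the metric $e^{12}+c\,\eta$ is Vaisman, and its Bismut Ricci form is $(K-\lambda^2/c)\,\eta$.
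\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem B]
If $\omega_0$ is K\"ahler, the solution stays K\"ahler. Otherwise we apply Lemma \ref{lem:rescale} to $\omega_0$, for which $K$ is constant. Consider the initial value problem
$$
f'=\frac{\lambda^2}{f}-K,\qquad f(0)=1 .
$$
The right-hand side is positive for small $f>0$ and bounded for $f\ge1$, so the solution exists and is positive for all $t\geq0$. By the lemma, the metrics $\omega(t)=e^{12}+f(t)\eta$ are Vaisman and solve the pluriclosed flow. Uniqueness completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rescale}]
By \eqref{eq:bismut} and \eqref{eq:conseq}, $\nabla^BV=\nabla^{LC}V$ on every Hermitian surface. Hence $e_1$ and $e_2$ are $\nabla^B$-parallel (compare \cite{andrada-villacampa}). Complete them to a local orthonormal frame with $e_4=Je_3$, so that $\eta=e^{34}$.

The Hermitian connections for which $e_1$ and $e_2$ are parallel are given by $\nabla e_3=\alpha\otimes e_4$ and $\nabla e_4=-\alpha\otimes e_3$, where $\alpha$ is an arbitrary $1$-form. The torsion of such a connection has components
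$$
de^1,\qquad de^2,\qquad de^3-\alpha\wedge e^4,\qquad de^4+\alpha\wedge e^3 .
$$
So its torsion is the $3$-form $-\lambda e^{234}$, whose components are $\iota_{e_i}(-\lambda e^{234})$, if and only if
\begin{equation}\label{eq:structure}
de^1=0,\qquad de^2=-\lambda e^{34},\qquad de^3=\beta\wedge e^4,\qquad de^4=-\beta\wedge e^3,
\end{equation}
where $\beta=\alpha+\lambda e^2$. In particular, \eqref{eq:structure} holds with the form $\alpha$ of $\nabla^B$. Differentiating the last two equations gives $d\beta\wedge e^4=d\beta\wedge e^3=0$, so $d\beta=-k\eta$ for some function $k$.

The coframe $(e^1,e^2,\sqrt c\,e^3,\sqrt c\,e^4)$ is orthonormal for $e^{12}+c\,\eta$. It satisfies \eqref{eq:structure} with the same $\beta$ and with $\lambda/c$ in place of $\lambda$. Hence, in the rescaled frame, the form
$$
\alpha_c=\beta-\frac{\lambda}{c}\,e^2
$$
defines a Hermitian connection with skew-symmetric torsion, which must be the Bismut connection of the new metric. By \eqref{eq:H}, the new Lee field is $(\lambda/c)e_1$. It is parallel for this connection, hence for the Levi-Civita connection, and so the new metric is Vaisman.

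The curvature of this connection annihilates $e_1$ and $e_2$, and sends $e_3$ to $d\alpha_c\otimes e_4$. Its Ricci form is therefore
$$
-d\alpha_c=(k-\lambda^2/c)\,\eta .
$$
Finally, for $c=1$, formula \eqref{eq:scal} reads $s=2(k-\lambda^2)+\frac32\lambda^2$, that is, $k=K$.
\end{proof}

\begin{rem}
Barbaro, Pediconi and Tardini \cite{bpt} proved the converse of Theorem B for non-K\"ahler $\omega_0$, using basic cohomology and characteristic classes. It also follows from Lemma \ref{lem:rescale}.

Suppose that $\omega(t)$ is Vaisman for small $t$; by continuity it is not K\"ahler. The form $\rho^B(\omega(t))$ is closed and is a multiple of $\eta(t)$, so $d\omega(t)=d\omega_0=\lambda e^1\wedge\eta$. The kernel of the $3$-form $d\omega(t)$ is spanned by $e_2(t)$. Hence the complex line $\ker\eta(t)=\langle e_2(t),Je_2(t)\rangle$ does not depend on $t$, and integrating the flow gives $\omega(t)=e^{12}+f\eta$ for a positive function $f$ of the time and of the point. Now $d\omega(t)=(\lambda/f)\,e^1\wedge\omega(t)$, so the Lee form of $\omega(t)$ has length $\lambda/f$. This length is constant on $X$, so $f$ depends only on $t$. Therefore $K=\lambda^2-f'(0)$ is constant, and so is $s$.
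\end{rem}

\end{document}
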